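\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\alb}{\mathsf{X}}
\newcommand{\xmo}{\alb^{-\omega}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\bim}{\mathfrak{M}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\til}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

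\title{Optimal simplicial models of expanding dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated contracting self-similar group has a contracting simplicial model of the least possible dimension, with no passage to an iterate. The model is a simplicial map into a subdivision of a piecewise Euclidean complex. Its Lipschitz constant can be any number greater than the contraction coefficient of the group. We also remove the iterate from the description of conformal dimension by $\ell^p$-contracting models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Julia set of an expanding dynamical system can be recovered from a finite combinatorial object. In the approach of V.~Nekrashevych~\cite{models}, this object is a \emph{topological automaton}: a finite covering $f:\M_1\arr\M$ of compact (orbi)spaces together with a second map $\iota:\M_1\arr\M$. If $f$ is a local isometry and $\iota$ is contracting, then the iterated pull-backs $\M_n$ converge to a space which depends only on the iterated monodromy group $G$ of the automaton. It is the limit space $\J$ of $G$.

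The converse problem is to find the simplest automaton with a given group. Let $\bim$ be the bimodule of a contracting self-similar group $(G,\alb)$. One looks for a complex $\Gamma$ with a proper co-compact action of $G$ and an equivariant map $I:\Gamma\otimes\bim\arr\Gamma$ whose branches $I_x(y)=I(y\otimes x)$ are contractions. Then $\M=\Gamma/G$ and $\M_1=(\Gamma\otimes\bim)/G$.

The known constructions solve this problem for some power $\bim^{\otimes n}$, that is, for an iterate of the dynamical system. Theorem~6.6 of~\cite{models} does so on a subcomplex of the Rips complex of a self-replicating group. Theorem~3.1 of~\cite{dimension} (see also~\cite{dyngroups}) lowers the dimension of the complex to $\dim\J$, again for some $\bim^{\otimes n}$. (The introduction of~\cite{polytopal} summarizes these two theorems without mentioning the iterate, but it is present in both statements.) The optimal rates of contraction are described in~\cite{confdim,polytopal} as limits along the iterates.

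We show that no iterate is needed, and that the optimal dimension and the optimal rate can be had together. Let $\rho$ be the contraction coefficient of $(G,\alb)$; see~\eqref{eq:rho}.

\begin{theorem}\label{th:main}
Let $(G,\alb)$ be a finitely generated contracting self-similar group, and let $d=\dim\J$. For every $\mu\in(\rho,1)$ there exist a connected piecewise Euclidean simplicial complex $\Gamma$ of dimension at most $\max(d,1)$, a proper co-compact action of $G$ on $\Gamma$ by simplicial isometries, a $G$-invariant subdivision $\Gamma'$ of $\Gamma$, and an equivariant map $I:\Gamma\otimes\bim\arr\Gamma$ such that every branch $I_x$ is a $\mu$-Lipschitz simplicial map from $\Gamma$ to $\Gamma'$.

If $G$ acts freely on its limit $G$-space, then the action on $\Gamma$ can be chosen free.
\end{theorem}

The bounds are sharp. No contracting model has dimension less than $d$ or Lipschitz constant less than $\rho$ (Proposition~\ref{pr:lower}), and the value $\mu=\rho$ cannot be reached in general (Subsection~\ref{ss:jordan}). Finite generation is necessary for a proper co-compact action on a connected complex.

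The second theorem treats the $\ell^p$-versions of the Lipschitz constant. For a model of $\bim$ on a metric space $Y$, let $Q_p(I)$ be the least constant such that
\[
\Bigl(\sum_{x\in\alb}d_Y(I_x(y),I_x(y'))^p\Bigr)^{1/p}\le Q_p(I)\,d_Y(y,y')\qquad\text{for all }y,y'\in Y.
\]
This is the metric form of the quantity $DQ_p$ of~\cite{polytopal}.

\begin{theorem}\label{th:lp}
Let $(G,\alb)$ and $d$ be as above, and let $1\le p<\infty$ and $0<\vartheta<\mu<1$. Suppose that some power $\bim^{\otimes n}$ has a model with $Q_p\le\vartheta^n$. Then $\bim$ has a model with $Q_p\le\mu$ on a connected simplicial complex of dimension at most $\max(d,1)$, with normed simplices, whose branches map simplices affinely into simplices.
\end{theorem}

Together with~\cite{polytopal}, this shows that the conformal dimension of $\J$ is computed by $d$-dimensional models of the system itself (Corollary~\ref{cor:conf}). The norms in Theorem~\ref{th:lp} are Euclidean if $p=2$ or $d\le1$. We do not claim this in the other cases, and we do not claim that the branches in Theorem~\ref{th:lp} are simplicial maps into a subdivision.

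As in~\cite{dimension}, our complex comes from the nerve of a cover of multiplicity $d+1$. There the cover is refined by its $n$th preimage, and $n$ is taken large enough to outweigh the constants lost in passing to the nerve. We first construct, by induction on dimension, a cover of multiplicity $d+1$ which is refined by its \emph{first} preimage. We then assemble a new cover from preimages of different levels. Along an orbit the level changes by exactly one at almost every step, and jumps back at rare moments. The constants are lost only at those moments, so they have arbitrarily small effect on the exponential rate.

Several tools are borrowed. The metrization by chains goes back to Frink~\cite{frink}, and the absorption of small sets by large ones is used as by Buyalo and Lebedeva~\cite{BL}. The rare moments are selected by a form of Krieger's marker lemma~\cite{krieger}, and the level function is modeled on the Rokhlin-type lemma of Lindenstrauss~\cite{lind}. The final change of metric is the usual adapted metric, in a version with memory known from control theory~\cite{AJPR}.

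Section~\ref{s:prelim} recalls limit spaces and models. Sections~\ref{s:metric}, \ref{s:covers} and~\ref{s:scale} construct a self-similar metric, the invariant cover, and the function selecting the levels. Theorem~\ref{th:main} is proved in Section~\ref{s:models} and Theorem~\ref{th:lp} in Section~\ref{s:lp}. The last section contains examples and applications.

\section{Limit spaces and their models}\label{s:prelim}

\subsection{Limit spaces}
Throughout, $(G,\alb)$ is a finitely generated contracting self-similar group with bimodule $\bim=\alb\cdot G$. Every element of $\bim^{\otimes n}$ is uniquely written as $v\cdot g$ with $v\in\alb^n$ and $g\in G$, and $g\cdot v=g(v)\cdot g|_v$. We put $\bim^{\otimes0}=G$. The nucleus $\nuke$ is finite, symmetric, closed under sections, and contains $1$. We use the following facts; see~\cite[Chapter~3]{book} and~\cite[Sections~2 and~5]{models}.

\begin{enumerate}
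\item[(L1)] The limit $G$-space $\X$ is the quotient of $\xmo\times G$ in which $\ldots x_2x_1\cdot g$ and $\ldots y_2y_1\cdot h$ are identified if and only if $y_k\ldots y_1\cdot h\in\nuke\cdot x_k\ldots x_1\cdot g$ for all $k$. It is locally compact and metrizable, and the right action of $G$ on it is proper and co-compact. The limit space $\J=\X/G$ has finite dimension $d$. The shift on $\xmo$ induces a map $\si:\J\arr\J$.
\item[(L2)] Concatenation $(\xi,x)\mapsto\xi\otimes x$ defines an equivariant homeomorphism $\X\otimes\bim\arr\X$. In particular, $\xi\otimes x=\xi'\otimes x'$ if and only if $\xi=\xi'\cdot g$ and $x'=g\cdot x$ for some $g\in G$. The map $\si$ sends the orbit of $\xi\otimes x$ to the orbit of $\xi$.
\item[(L3)] Let $\til\subset\X$ be the image of $\xmo\cdot1$. The \emph{tiles of level $k$} are the sets $\til\otimes u$, $u\in\bim^{\otimes k}$. They form a locally finite cover of $\X$ by compact sets. The tiles $\til\otimes u$ and $\til\otimes u'$ of level $k$ intersect if and only if $u'\in\nuke\cdot u$.
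\end{enumerate}

We identify $G$-invariant sets and functions on $\X$ with sets and functions on $\J$. By (L1), a point of $\X$ has at most $|\nuke|$ representatives, and a point of $\J$ has at most $|\nuke|$ representatives in $\xmo$. By (L2), every sequence representing $\si^k(z)$ is the $k$th shift of a sequence representing $z$.

Let $l$ be a word length on $G$. The \emph{contraction coefficient} is
\begin{equation}\label{eq:rho}
\rho=\limsup_{n\to\infty}\Bigl(\limsup_{l(g)\to\infty}\max_{v\in\alb^n}\frac{l(g|_v)}{l(g)}\Bigr)^{1/n},
\end{equation}
with $\rho=0$ for finite $G$. We have $\rho<1$; see~\cite[Section~2.11]{book}.

\begin{lemma}\label{l:n0}
If $\rho<\lambda<1$, then there is $n_0\ge1$ such that $g|_v\in\nuke$ whenever $v\in\alb^{n_0}$ and $g$ is a product of at most $5\lambda^{-n_0}$ elements of $\nuke$.
\end{lemma}

\begin{proof}
Let $\rho<\lambda_0<\lambda$. There are $j$ and $c$ with $l(g|_v)\le\lambda_0^jl(g)+c$ for all $g\in G$ and $v\in\alb^j$. Hence $l(g|_v)\le\lambda_0^{tj}l(g)+c'$ for $v\in\alb^{tj}$, with $c'$ independent of $t$. Choose $n_1$ such that the elements of length at most $c'+1$ have all their sections of level $n_1$ in $\nuke$. Put $n_0=tj+n_1$. For large $t$, a product of at most $5\lambda^{-n_0}$ elements of $\nuke$ has length at most $\lambda_0^{-tj}$.
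\end{proof}

\subsection{Models}
\begin{defi}
A \emph{model} of $\bim$ is a connected locally compact length space $Y$ with a proper co-compact right action of $G$ by isometries, together with continuous maps $I_x:Y\arr Y$, $x\in\bim$, such that
\begin{equation}\label{eq:equiv}
I_x(y\cdot g)=I_{g\cdot x}(y),\qquad I_{x\cdot g}(y)=I_x(y)\cdot g.
\end{equation}
It is \emph{contracting} if all $I_x$ are $\mu$-Lipschitz for some $\mu<1$.
\end{defi}

Conditions~\eqref{eq:equiv} say that $y\otimes x\mapsto I_x(y)$ is a well defined equivariant map $Y\otimes\bim\arr Y$. For $v=x_1\otimes\cdots\otimes x_n$ we write $I_v=I_{x_n}\circ\cdots\circ I_{x_1}$.

\begin{theorem}[{\cite[Proposition~5.8, Theorems~5.9 and~5.10]{models}}]\label{th:limit}
For a contracting model $Y$, the space $\X$ is the inverse limit of the spaces $Y\otimes\bim^{\otimes n}$, and $\J$ is the inverse limit of their quotients by $G$. The projections are $\xi\otimes v\mapsto\pi(\xi)\otimes v$, where $\pi:\X\arr Y$ is continuous, equivariant, and satisfies $\pi(\xi\otimes x)=I_x(\pi(\xi))$. The iterated monodromy group of the associated topological automaton is $G$.
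\end{theorem}

\begin{proposition}\label{pr:lower}
If the branches of a model $Y$ are $\mu$-Lipschitz, $\mu<1$, then there is $c$ such that $l(g|_v)\le c\mu^nl(g)+c$ for all $g\in G$, $n\ge0$ and $v\in\alb^n$. In particular, $\mu\ge\rho$. If $Y$ is a simplicial complex with a simplicial action, then $\dim Y\ge d$.
\end{proposition}

\begin{proof}
Fix $o\in Y$. By contraction, the points $I_v(o)$, for all words $v$, lie within some distance $R$ of $o$. Since $I_v(o\cdot g)=I_{g(v)}(o)\cdot g|_v$, we have $d_Y(o\cdot g|_v,o)\le\mu^nd_Y(o\cdot g,o)+2R$. The orbit map is a quasi-isometry, which gives the inequality. The bound on dimension follows from Theorem~\ref{th:limit}, as in~\cite[Theorem~3.1]{dimension}.
\end{proof}

\section{A self-similar metric}\label{s:metric}

Fix $\lambda\in(\rho,1)$ and $n_0$ as in Lemma~\ref{l:n0}. Write $\xi\sim_k\eta$ if $\xi$ and $\eta$ belong to intersecting tiles of level $k$. All balls below are open.

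\begin{proposition}\label{pr:metric}
There is a $G$-invariant metric $D\le1$ inducing the topology of $\X$ such that
\begin{enumerate}
\item $B(\xi,t)\otimes x=B(\xi\otimes x,\lambda t)$ for all $\xi\in\X$, $x\in\bim$ and $0<t\le1$;
\item tiles of level $k$ have diameter at most $\lambda^k$, and $D(\xi,\eta)<\lambda^{k+n_0}$ implies $\xi\sim_k\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{chain} from $\xi_0$ to $\xi_j$ is a sequence of points $\xi_0,\ldots,\xi_j$ together with tiles $T_i\ni\xi_{i-1},\xi_i$ of arbitrary levels $k_i\ge0$. Its weight is $\sum\lambda^{k_i}$. Let $D(\xi,\eta)$ be the infimum of the weights of the chains from $\xi$ to $\eta$, truncated at $1$.

The map $\xi\mapsto\xi\otimes x$ sends tiles of level $k$ onto tiles of level $k+1$. Conversely, by (L2), a tile of level $k+1$ containing $\xi\otimes x$ has the form $T\otimes x$, where $T\ni\xi$ is a tile of level $k$. So a chain of weight less than $1$ starting at $\xi\otimes x$ lifts, tile by tile, to a chain starting at $\xi$. This proves (1).

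Suppose that $\xi_0\sim_{k+n_0}\xi_1\sim_{k+n_0}\cdots\sim_{k+n_0}\xi_j$ with $j\le2\lambda^{-n_0}+1$. By (L3), there are $v\in\alb^{n_0}$, $u\in\bim^{\otimes k}$ and a product $g$ of at most $2j-1\le5\lambda^{-n_0}$ elements of $\nuke$ such that
\[
\xi_0\in\til\otimes v\otimes u\subset\til\otimes u,\qquad \xi_j\in\til\otimes g\cdot v\otimes u\subset\til\otimes g|_v\cdot u.
\]
Since $g|_v\in\nuke$, we get $\xi_0\sim_k\xi_j$.

Now fix a chain. We show, by downward induction on $k$, that the ends of each of its subchains of weight less than $\lambda^{k+n_0}$ are related by $\sim_k$. For large $k$ all such subchains are empty. In general, split the subchain by taking alternately the longest initial part (possibly empty) of weight less than $\lambda^{k+2n_0}$, and the next single tile. Each such pair has weight at least $\lambda^{k+2n_0}$, so there are at most $2\lambda^{-n_0}+1$ parts. The ends of each part are related by $\sim_{k+n_0}$. For a single tile this holds because its level exceeds $k+n_0$, and for the other parts it is the inductive hypothesis. The previous paragraph completes the induction and proves (2).

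The sets $O_k(\xi)=\{\eta:\eta\sim_k\xi\}$ are decreasing compact neighborhoods of $\xi$. If $\eta$ belongs to all of them, then one pair of representatives of $\xi$ and $\eta$ satisfies the condition in (L1) for infinitely many $k$, hence for all $k$, and $\eta=\xi$. So these sets form a basis of neighborhoods. Since $B(\xi,\lambda^{k+n_0})\subset O_k(\xi)\subset\{\eta:D(\xi,\eta)\le2\lambda^k\}$, the function $D$ is a metric inducing the topology.
\end{proof}

Balls of radius $\lambda^{n_0}$ are relatively compact. We denote the quotient metric on $\J$ also by $D$. By (1),
\begin{equation}\label{eq:balls}
\si(B(z,\lambda t))=B(\si(z),t)\qquad(z\in\J,\ 0<t\le1).
\end{equation}
In particular, $\si$ is $\lambda^{-1}$-Lipschitz.

\section{Invariant covers}\label{s:covers}

Fix $0<\delta<\lambda^{n_0}/2$. If the action on $\X$ is free, take $\delta$ less than $\inf\{D(\xi,\xi\cdot g):\xi\in\X,\ g\ne1\}$, which is positive.

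A \emph{layer} is a $G$-invariant family $\A$ of pairwise disjoint non-empty open subsets of $\X$ of diameter at most $\delta$. Their images in $\J$ are open, and are pairwise disjoint or equal. Let $|\A|\subset\J$ be the union of these images. Put
\[
\A^{(k)}=\{A\otimes v:A\in\A,\ v\in\bim^{\otimes k}\}.
\]
By (L2) and Proposition~\ref{pr:metric}, $\A^{(k)}$ is a layer, its members have diameter at most $\lambda^k\delta$, and $|\A^{(k)}|=\si^{-k}|\A|$. We write $\A\prec\B$ if every member of $\A$ is contained in a member of $\B$.

\begin{lemma}\label{l:drop}
Let $E\subset\J$ be closed, with $\si(E)\subset E$ and $\dim E\le e$, where $e\ge0$. Then there is a layer $\A$ such that $\A^{(1)}\prec\A$ and $\dim(E\setminus|\A|)\le e-1$.
\end{lemma}

\begin{proof}
For $z\in\J$ choose $t_z\le\delta/4$ such that distinct points of $\X$ over $z$ are more than $3t_z$ apart. By Ostrand's theorem~\cite{ostrand}, $E$ has a finite closed cover which refines the balls $B(z,t_z)$ and is a union of $e+1$ families of pairwise disjoint sets. Enlarge its members slightly to open subsets of $\J$. Split the preimage of each of them into its parts lying in the balls $B(\xi,t_z)$, with $\xi$ over $z$. We get layers $\CC_0,\ldots,\CC_e$ covering $E$, such that the members of $\CC_0$ have diameter at most $\delta/2$ and mutual distances at least some $\gamma>0$.

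Choose $n\geq 1$ with $\lambda^n\delta<\min(\gamma,\delta/4)$. Put $\B_0=\CC_0$, and define $\B_{t+1}$ from a layer $\B_t$ as follows. Unite each $C\in\CC_0$ with the members of $\B_t^{(n)}$ which meet it, and keep the remaining members of $\B_t^{(n)}$ unchanged. No member of $\B_t^{(n)}$ meets two members of $\CC_0$. So the new sets are disjoint and have diameter at most $\delta/2+2\lambda^n\delta\le\delta$. Thus $\B_{t+1}$ is a layer, and by induction $\B_t\prec\B_{t+1}$. The unions of the increasing sequences $B_t\subset B_{t+1}\subset\cdots$, $B_j\in\B_j$, form a layer $\B$ with $\CC_0\prec\B$ and $\B^{(n)}\prec\B$.

The closed set $Z=E\setminus|\B|$ satisfies $\si^n(Z)\subset Z$ and is covered by $\CC_1,\ldots,\CC_e$. Hence, for all $k,t\ge0$, the set $\si^{-k}(Z)\subset\si^{-k-tn}(Z)$ is covered by the $e$ layers $\CC_i^{(k+tn)}$, $1\le i\le e$. Letting $t\to\infty$, we get $\dim\si^{-k}(Z)\le e-1$.

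Let $\A$ consist of the non-empty intersections $B_0\cap\cdots\cap B_{n-1}$ with $B_k\in\B^{(k)}$. It is a layer, and $\B^{(n)}\prec\B$ implies $\A^{(1)}\prec\A$. Since $\si(E)\subset E$,
\[
E\setminus|\A|=\bigcup_{k<n}\bigl(E\setminus\si^{-k}|\B|\bigr)\subset\bigcup_{k<n}\si^{-k}(Z).
\]
A finite union of closed sets of dimension at most $e-1$ has dimension at most $e-1$, by the sum theorem~\cite{engelking}.
\end{proof}

\begin{proposition}\label{pr:layers}
There are layers $\A_0,\ldots,\A_d$ covering $\X$ such that $\A_i^{(1)}\prec\A_i$ for every $i$.
\end{proposition}

\begin{proof}
In Lemma~\ref{l:drop} we have $\si^{-1}|\A|\subset|\A|$, so the closed set $E\setminus|\A|$ is again mapped into itself by $\si$. Apply the lemma $d+1$ times, starting with $E=\J$.
\end{proof}

Fix these layers. The members of $\A_i^{(k)}$ are called \emph{blocks of color $i$ and level $k$}. By co-compactness, the blocks of level $0$ have a Lebesgue number $r_0\le\delta$. Put $r_k=\lambda^kr_0$ and $\kappa=\delta/r_0$. Then:
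\begin{enumerate}
\item[(B1)] every ball of radius $r_k$ is contained in a block of level $k$;
\item[(B2)] blocks of level $k$ have diameter at most $\kappa r_k$;
\item[(B3)] if two blocks of the same color and of levels $k\le k'$ intersect, then the second is contained in the first.
\end{enumerate}

\section{Scale functions}\label{s:scale}

We will use, near a point $z$, blocks of size about $r(z)$. The preimages of these blocks have size about $\lambda r\circ\si$. We want the two sizes to agree most of the time. This is impossible on short cycles, which are therefore excluded here and treated separately later. Put $b=|\nuke|+4$.

\begin{proposition}\label{pr:scale}
For every integer $C\ge3$ there exist an integer $L$ and a finite set $P_0\subset\J$ of periodic points, belonging to distinct cycles, with the following property. For every $\epsilon>0$ there are arbitrarily small $h>0$ admitting an $\epsilon$-Lipschitz function $r:\J\arr[\lambda^Lh,h]$ such that
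\begin{enumerate}
\item $r\ge\lambda r\circ\si$ on $\J$, and $r=h$ on $P_0$;
\item if the points $z,\si(z),\ldots,\si^{n-1}(z)$ are at distance at least $h$ from $P_0$, then the inequality in (1) is strict for at most $bn/C+M$ of them, where $M$ does not depend on $z$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Short cycles.} Let $P\subset\J$ be the image of the sequences having a period at most $C$. It is a finite union of cycles of length at most $C$. Let $P_0$ contain one point of each cycle. Call $a(z)=\log_\lambda D(z,P)\in[0,\infty]$ the \emph{depth} of $z$. Choose an integer $a_0\ge2$ such that distinct points of the finite set $\si^{-1}(P)\supset P$ are more than $2\lambda^{a_0}$ apart. If $a(z)\ge a_0$, then $D(z,P)=D(z,\si^{-1}(P))$, so~\eqref{eq:balls} gives
\begin{equation}\label{eq:depth}
a(\si(z))=a(z)-1.
\end{equation}
Put $a_j=a_0+1+jC$ for $j\ge1$.

\emph{Markers.} Let $m=a_1$, and order $\alb^m$ linearly. For $w=\ldots x_2x_1$ write $w[j]=x_{j+m}\ldots x_{j+1}$. Consider the clopen sets
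\begin{align*}
F&=\{w: w[C]<w[j]\text{ for all }0\le j\le2C,\ j\ne C\},\\
F'&=\{w: w[0]=w[j]\text{ for some }1\le j\le C\}.
\end{align*}
Every sequence $w$ has a shift in $F\cup F'$. Indeed, take the least word occurring as $w[j]$ infinitely often, and an occurrence $j\ge C$ such that no smaller word occurs at a position $j'\ge j-C$. If the same word occurs again within distance $C$ of $j$, then a shift of $w$ lies in $F'$. Otherwise a shift lies in $F$. By compactness, the number of shifts needed is bounded by some $L_0$.

A sequence in $F'$ agrees in its last $m$ letters with a sequence of period at most $C$, so its image has depth at least $a_1$. Let $\overline F\subset\J$ be the image of $F$. Among any $C$ consecutive shifts of a sequence, at most one lies in $F$. Hence, by the remarks after (L3), at most $|\nuke|$ of any $C$ consecutive points of an orbit lie in $\overline F$. By compactness, the same holds for a small neighborhood of $\overline F$. Let $\chi_0:\J\arr[0,1]$ be a Lipschitz function equal to $1$ on $\overline F$ and to $0$ outside this neighborhood. Put $L=L_0+C$.

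\emph{The function.} Given $\epsilon$, choose an integer $t_0\ge0$ with $\lambda^{t_0}\le\epsilon|\ln\lambda|$. Let $q\ge t_0+C+1$ be a large integer, and put
\[
h=\lambda^{a_q+t_0},\qquad S=[a_q,\infty]\cup\bigcup_{1\le j<q}[a_j,a_j+1],\qquad
\chi(z)=\max\bigl(\chi_0(z),\,1-\operatorname{dist}(a(z),S)\bigr).
\]
For large $q$, the function $\chi$ is Lipschitz with constant $\lambda^{-a_q}/|\ln\lambda|\le\epsilon/h$. By~\eqref{eq:depth}, a point of depth at least $a_1$ acquires depth in $S$ in fewer than $C$ steps. So every orbit meets $\{\chi=1\}$ within $L$ steps. Define
\[
r(z)=h\sup_{k\ge0}\lambda^k\chi(\si^k(z)).
\]
This function is $\epsilon$-Lipschitz, takes values in $[\lambda^Lh,h]$, and equals $h$ on $P$. Moreover, $r=\max(h\chi,\lambda r\circ\si)$. This proves (1), and shows that the inequality can be strict only where $\chi>0$.

\emph{Counting.} The points of the orbit segment in (2) at which $\chi>0$ are of three kinds.

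First, there are points with $\chi_0>0$. There are at most $|\nuke|$ of them in any $C$ consecutive steps.

Second, there are points of depth in $(a_j-1,a_j+2)$ for some $1\le j<q$. After such a point the depth decreases by one at each of the next $C$ steps. So there are at most $3$ of them in any $C$ consecutive steps.

Third, there are points of depth greater than $a_q-1$. For $k<n-C$ we have $a(\si^k(z))\le a_q+t_0+C$. Otherwise $\si^k(z)$ would be at distance less than $\lambda^Ch$ from $P$, and one of the next $C$ points, counting this one, would be at distance less than $h$ from $P_0$. After a point of the third kind the depth decreases by one at each of the next $qC$ steps. So, apart from the last $C$ points of the segment, there are at most $t_0+C+1\le q$ points of the third kind in any $qC$ consecutive steps.

The three bounds add up to the frequency $(|\nuke|+4)/C$.
\end{proof}

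\section{Simplicial models}\label{s:models}

Let $\rho<\lambda<\mu<1$, and let the metric and the blocks be as above. Put $K=\kappa(\kappa+1)/\lambda$. The constants $K$, $K_1$, $K_2$, $c_0$ of this section depend only on $d$, $\lambda$ and $\kappa$. The integer $C$ will be chosen after them, in Subsection~\ref{ss:contraction}.

\subsection{The cover}\label{ss:cover}
Given $C$, apply Proposition~\ref{pr:scale} with $\epsilon=\lambda^{L+1}/(5K)$. Fix $j_0$ with $\lambda^{j_0}K\le\kappa$. Take $h$ so small that $(\kappa+1)h\le r_0$, and that distinct points of $\X$ over the finite set $\bigcup_{j\le j_0}\si^{-j}(P_0)$ are more than $(K+1)h$ apart. Put
\[
\tau=\frac{\lambda r\circ\si}{r}\le1.
\]
By the choice of $\epsilon$, on a set of diameter at most $2Kh$ each of $r$ and $r\circ\si$ varies by a factor of at most $1.4$. So $\tau$ varies there by a factor of at most $2$. Let $k(\xi)$ be the integer such that $\lambda r(\xi)<r_{k(\xi)}\le r(\xi)$.

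Call a block of level $k$ \emph{regular} if it contains a ball $B(\xi,r_k)$ with $r_k\le r(\xi)$.

Let $k_*$ be the largest integer with $r_{k_*}\ge(\kappa+1)h$. For $\alpha\in\X$ over $P_0$, let $B_\alpha$ be the block of level $k_*$ and of the least possible color which contains $B(\alpha,r_{k_*})$. Its color depends only on the orbit $\alpha\cdot G$, and $\diam B_\alpha\le Kh$. Call the blocks $B_\alpha\otimes v$, for $v\in\bim^{\otimes j}$ and $j\ge0$, \emph{special}.

Let $\F$ be the family of all regular and special blocks. It is $G$-invariant. It is closed under the maps $A\mapsto A\otimes x$, since $r(\xi\otimes x)\ge\lambda r(\xi)$. Let $\U$ be the set of the members of $\F$ which are maximal under inclusion, regarded as subsets of $\X$. Define the color of $U\in\U$ as the least $i$ such that $U$ is a block of color $i$.

\begin{lemma}\label{l:cover}
The family $\U$ is a locally finite open cover of $\X$ consisting of finitely many $G$-orbits, and every member of $\F$ lies in a member of $\U$. Moreover:
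\begin{enumerate}
\item distinct members of $\U$ of the same color are disjoint;
\item each set $U\otimes x$, with $U\in\U$ and $x\in\bim$, lies in a member of $\U$;
\item each ball $B(\xi,\lambda r(\xi))$ lies in a member of $\U$;
\item $\diam U\le Kh$, and $\diam U\le2Kr(\xi)$ whenever $\xi\in U\in\U$;
\item for $\alpha$ over $P_0$, the ball $B(\alpha,h)$ meets only one member of $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B1), the ball $B(\xi,\lambda r(\xi))$ lies in a regular block of level $k(\xi)$, and these levels are bounded. By (B2), every block of sufficiently high level lies in such a ball. The members of $\F$ of a given color and level $k$ are disjoint and relatively compact, and each contains a ball of radius $r_k$. So they form finitely many orbits, and a locally finite family. This proves the first assertion, (2) and (3). Statement (1) follows from (B3) and maximality.

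Every $A\in\F$ contains a point $\xi$ with $\diam A\le Kr(\xi)$. For regular blocks this follows from (B2). For $B_\alpha\otimes v$ with $v\in\bim^{\otimes j}$, take $\xi=\alpha\otimes v$, so that $r(\xi)\ge\lambda^jh$. Since $r$ varies slowly, (4) follows.

For (5), we show that every $A\in\F$ meeting $B(\alpha,h)$ lies in $B_\alpha$. This is clear if $\diam A\le\kappa h$. Otherwise $A=B_\beta\otimes v$ with $v\in\bim^{\otimes j}$ and $j<j_0$. Then $D(\beta\otimes v,\alpha)<(K+1)h$, so $\beta\otimes v=\alpha$ by the choice of $h$. Hence the images of $\alpha$ and $\beta$ in $P_0$ belong to one cycle, and so they are equal. Thus $A$ and $B_\alpha$ have the same color and share the point $\alpha$. By (B3), $A\subset B_\alpha$.
\end{proof}

Let $\Gamma$ be the nerve of $\U$, and let $\sigma(\xi)$ be the closed simplex spanned by the members containing $\xi$. Every simplex is a face of some $\sigma(\xi)$. The vertices of a simplex have distinct colors in $\{0,\ldots,d\}$, so $\dim\Gamma\le d$. The action of $G$ on $\Gamma$ is proper, co-compact, and preserves colors. We regard $\Gamma$ as a subset of the real vector space with basis $\U$, with coordinates $t_U$ and the norm $\|\cdot\|_1$.

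Put $\omega_U(\xi)=\min(1,D(\xi,\X\setminus U))$, and let $\varphi(\xi)=\omega(\xi)/\|\omega(\xi)\|_1$, where $\omega=(\omega_U)_{U\in\U}$. The map $\varphi:\X\arr\Gamma$ is equivariant, and $\varphi(\xi)$ is an interior point of $\sigma(\xi)$. We have $\|\omega(\xi)\|_1\ge\lambda r(\xi)$ and $\|\omega(\xi)-\omega(\eta)\|_1\le2(d+1)D(\xi,\eta)$. Therefore
\[
\|\varphi(\xi)-\varphi(\eta)\|_1\le\frac{4(d+1)D(\xi,\eta)}{\lambda r(\xi)}.
\]
If $V=U\otimes x$ with $U\in\U$, and $\zeta\in V$, then $\diam V\le2K\tau(\zeta)r(\zeta)$ by Lemma~\ref{l:cover}(4). So, with $K_1=8(d+1)K/\lambda$,
\begin{equation}\label{eq:phiV}
\|\varphi(\zeta)-\varphi(\eta)\|_1\le K_1\tau(\zeta)\qquad(\zeta,\eta\in V).
\end{equation}

\subsection{The subdivision}
Let $c_0>0$ be a constant, specified below. For $U\in\U$, let $N(U)$ be the largest power of two not exceeding $\max(1,c_0/\sup_U\tau)$. For a simplex $\sigma$, let $N(\sigma)$ be the maximum of $N$ over its vertices. Since $\tau$ varies slowly, $N(U)\in\{N(\sigma),N(\sigma)/2\}$ for every vertex $U$ of $\sigma$, and
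\begin{equation}\label{eq:Nlower}
N(\sigma(\zeta))\ge\frac{c_0}{4\tau(\zeta)}.
\end{equation}

Cut each simplex $\sigma$ by the hyperplanes $t_U\in N(U)^{-1}\Z$, where $U$ runs over its vertices. Order the points of $\sigma$ lexicographically by their coordinates, listed by color. Triangulate the resulting cells by induction on dimension, coning each cell from its least vertex over the faces not containing that vertex. These rules agree on faces and depend only on the colors and on the numbers $N(U)$. We get a $G$-invariant subdivision $\Gamma'$. Simplices with $N(\sigma)=1$ are not subdivided.

The vertices of $\Gamma'$ in $\sigma$ have coordinates in $N(\sigma)^{-1}\Z$. On each simplex of $\Gamma'$ contained in $\sigma$, every coordinate varies by at most $2/N(\sigma)$. After scaling by $N(\sigma)$, these simplices therefore belong, up to translation, to a finite list depending only on $d$. Hence there is $c_d\ge1$, depending only on $d$, such that the barycentric coordinate $t'_y$ of any vertex $y$ of $\Gamma'$ is $c_dN(\sigma)$-Lipschitz on $\sigma$. Set
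\[
c_0=\frac1{4(d+1)c_dK_1}.
\]

\begin{lemma}\label{l:star}
For every set $V=U\otimes x$, with $U\in\U$ and $x\in\bim$, there is a vertex $y(V)$ of $\Gamma'$ such that $t'_{y(V)}>0$ on $\varphi(V)$. The choice can be made so that $y(V\cdot g)=y(V)\cdot g$.
\end{lemma}

\begin{proof}
Let $N$ be the maximum of $N(U')$ over the members $U'\in\U$ meeting $V$. If $N=1$, then the simplices $\sigma(\eta)$, $\eta\in V$, are not subdivided, and we take for $y(V)$ a member of $\U$ containing $V$.

Suppose that $N>1$. Choose $\zeta\in V\cap U'$, where $N(U')=N$. Then $\tau(\zeta)\le c_0/N$. Choose a vertex $y$ with $t'_y(\varphi(\zeta))\ge1/(d+1)$, and let $\eta\in V$. By~\eqref{eq:phiV},
\[
\beta=\|\varphi(\zeta)-\varphi(\eta)\|_1\le K_1c_0/N<1.
\]
The coordinatewise minimum of $\varphi(\zeta)$ and $\varphi(\eta)$ has norm $1-\beta/2$. After normalization it becomes a point of $\sigma(\zeta)\cap\sigma(\eta)$ within distance $\beta$ of both $\varphi(\zeta)$ and $\varphi(\eta)$. Hence
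\[
|t'_y(\varphi(\zeta))-t'_y(\varphi(\eta))|\le2c_dN\beta\le\frac1{2(d+1)},
\]
and we can take $y(V)=y$.

If $V\cdot g=V$ and $\zeta\in V$, then both $y(V)$ and $y(V)\cdot g$ lie in $\sigma(\zeta)$. They have the same coordinates when these are listed by color, so they are equal. We may therefore choose $y(V)$ for one set in each orbit and extend equivariantly.
\end{proof}

Define $I_x(U)=y(U\otimes x)$. Conditions~\eqref{eq:equiv} hold. If $U$ runs over the members containing $\xi$, then all the points $I_x(U)$ are vertices of the smallest simplex of $\Gamma'$ containing $\varphi(\xi\otimes x)$. So $I_x$ extends to a simplicial map $\Gamma\arr\Gamma'$, and
\begin{equation}\label{eq:carrier}
I_x(\sigma(\xi))\subset\sigma(\xi\otimes x).
\end{equation}

\subsection{Contraction}\label{ss:contraction}
A vector of $\ell^1$-norm $2$ parallel to a simplex is a convex combination of differences of its vertices. So the $\ell^1$-Lipschitz constant of an affine map on a simplex is half the diameter of the image. In particular, it is at most $1$ for a map into a simplex. Put $K_2=4(d+1)/c_0$. By~\eqref{eq:Nlower},
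\begin{equation}\label{eq:step}
\Lip(I_x|\sigma(\xi))\le\min\Bigl(1,\frac{d+1}{N(\sigma(\xi\otimes x))}\Bigr)\le\min\bigl(1,K_2\tau(\xi\otimes x)\bigr).
\end{equation}

Let $v=x_1\otimes\cdots\otimes x_n$ and $\xi_j=\xi\otimes x_1\otimes\cdots\otimes x_j$. The images of $\xi_n,\ldots,\xi_1$ in $\J$ form an orbit segment of $\si$. If one of them is at distance less than $h$ from $P_0$, then the corresponding simplex $\sigma(\xi_j)$ is a point, by Lemma~\ref{l:cover}(5). In that case $I_v$ is constant on $\sigma(\xi)$, by~\eqref{eq:carrier}.

Otherwise $\tau(\xi_j)<1$ for at most $bn/C+M$ indices $j$. For these indices we use the bound $K_2\tau(\xi_j)$ in~\eqref{eq:step}, and for the others the bound $1=\tau(\xi_j)$. The product of the values of $\tau$ telescopes:
\[
\Lip(I_v|\sigma(\xi))\le K_2^{bn/C+M}\prod_{j=1}^n\tau(\xi_j)
=K_2^{bn/C+M}\lambda^n\frac{r(\xi)}{r(\xi_n)}
\le K_2^M\lambda^{-L}\bigl(\lambda K_2^{b/C}\bigr)^n.
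\]
The constants $K_2$ and $b$ do not depend on $C$. Choose $C$ so that $\lambda K_2^{b/C}<\mu$. On vectors parallel to a simplex, the Euclidean norm $|\cdot|$ is uniformly equivalent to $\|\cdot\|_1$. Hence there is $n\ge1$ such that
\begin{equation}\label{eq:nstep}
|I_v(\bt)|\le\mu^n|\bt|
\end{equation}
for all $v\in\bim^{\otimes n}$ and all vectors $\bt$ parallel to a simplex. Here $I_v$ is extended linearly.

\subsection{The Euclidean structure}
Let $E_k$ be the real vector space with orthonormal basis $\U\otimes\bim^{\otimes k}$, the tensor product of the right $G$-set $\U$ with the bimodule. Let $\Gamma_k\subset E_k$ be the simplicial complex whose simplices are $\sigma\otimes v$, where $\sigma$ is a simplex of $\Gamma$ and $v\in\bim^{\otimes k}$. Its vertices inherit the colors and the numbers $N(U)$. In particular, each map $\bt\mapsto\bt\otimes v$ is isometric on every simplex. The rule which defined $\Gamma'$ defines a subdivision $\Gamma_k'$ of $\Gamma_k$. The action of $G$ on $\Gamma_k$ has finitely many orbits of simplices. Its vertex stabilizers are finite, because those of $\Gamma$ are finite and the right action on $\bim^{\otimes k}$ is free.

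By~\eqref{eq:equiv}, the formula $T(U\otimes x\otimes v)=I_x(U)\otimes v$ defines linear maps $T:E_{k+1}\arr E_k$. They are simplicial from $\Gamma_{k+1}$ to $\Gamma_k'$, and they commute with the maps $\bt\mapsto\bt\otimes x$. For $n$ as in~\eqref{eq:nstep}, define on $E_n$
\[
\widehat I_x(\bt)=T(\bt\otimes x),\qquad\|\bt\|_*^2=\sum_{k=0}^{n-1}\mu^{-2k}|T^k\bt|^2.
\]
The norm $\|\cdot\|_*$ is Euclidean and $G$-invariant, so it makes $\Gamma_n$ a piecewise Euclidean $G$-complex. The maps $\widehat I_x:\Gamma_n\arr\Gamma_n'$ are simplicial and satisfy~\eqref{eq:equiv}. If $\bt$ is parallel to a simplex of $\Gamma_n$, then $|T^n\bt|\le\mu^n|\bt|$ by~\eqref{eq:nstep}. Therefore
\[
\|\widehat I_x(\bt)\|_*^2=\mu^2\sum_{k=1}^n\mu^{-2k}|T^k\bt|^2\le\mu^2\|\bt\|_*^2.
\]
Thus the maps $\widehat I_x$, which are indexed by $\bim$ itself, are $\mu$-Lipschitz on every simplex.

\subsection{Connectedness}
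If $G$ is not self-replicating, the complex may be disconnected. However, it has the following property.
\begin{enumerate}
\item[$(*)$] For any two points $y,y'$ and all sufficiently long words $v$, the points $I_v(y)$ and $I_v(y')$ lie in one component.
\end{enumerate}
Indeed, let $y\in\sigma(\xi)$ and $y'\in\sigma(\xi')$, where $\xi\in\til\cdot g$ and $\xi'\in\til\cdot g'$. The sections of $g'g^{-1}$ of some level $k_0$ belong to $\nuke$. Hence $\xi\otimes v\sim_{k-k_0}\xi'\otimes v$ for $v\in\bim^{\otimes k}$ and $k\ge k_0$. For large $k$ these two points lie in one member of $\U$, and $(*)$ follows from~\eqref{eq:carrier}. The property passes to $\Gamma_n$, since $\widehat I_{v_1\otimes v_2}(y\otimes u)=I_{v_1}(I_u(y))\otimes v_2$ for $u,v_2\in\bim^{\otimes n}$.

\begin{lemma}\label{l:connect}
Let $\Delta$ be a proper co-compact simplicial $G$-complex with invariant norms on its simplices, agreeing on faces. Suppose that maps $I_x:\Delta\arr\Delta$ satisfy~\eqref{eq:equiv} and $(*)$, and send simplices affinely into simplices. Let $\eta>0$. Then one can make $\Delta$ connected by attaching finitely many free orbits of subdivided arcs, and extend the maps $I_x$, keeping~\eqref{eq:equiv}, so that each new edge is mapped into a simplex by an affine $\eta$-Lipschitz map.

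If the maps were simplicial into a subdivision $\Delta'$, then the extensions can be chosen simplicial into the union of $\Delta'$ with the new edges.
\end{lemma}

\begin{proof}
Since $G$ is finitely generated, there are finitely many pairs of vertices such that joining all their translates by arcs makes $\Delta$ connected. We treat each pair $(y,y')$ separately. By $(*)$, there is $k\ge1$ such that $I_v(y)$ and $I_v(y')$ lie in one component for every $v\in\alb^k$.

For each word $v$ of length less than $k$, choose vertices $y_v$ and $y_v'$ in the components of $I_v(y)$ and $I_v(y')$, taking $y$ and $y'$ for the empty word. Attach an arc $e_v$ from $y_v$ to $y_v'$, together with a free orbit of its translates.

For $x\in\alb$, let $I_x$ map $e_v$ to a piecewise linear path from $I_x(y_v)$ to $I_x(y_v')$. If $v$ has length $k-1$, take this path in $\Delta$. Otherwise go in $\Delta$ to $y_{vx}$, then along $e_{vx}$, and then in $\Delta$ to $I_x(y_v')$. In the simplicial case, use edge paths of $\Delta'$ for the parts in $\Delta$. Proceeding from longer words to shorter ones, subdivide $e_v$ into at least three edges, and into enough edges to traverse each of these paths one segment at a time. Superfluous edges are mapped to a point. Make the edges of $e_v$ long enough for these maps to be $\eta$-Lipschitz. Since the new orbits are free, \eqref{eq:equiv} extends the definition uniquely to all translates and to all $x\in\bim$.
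\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{l:connect} to $\Gamma_n$ and the maps $\widehat I_x$, with $\eta=\mu$. The resulting complex is connected and has dimension at most $\max(d,1)$. The branches are $\mu$-Lipschitz on simplices, hence also for the length metric.

The stabilizer of a point of $\Gamma_n$ fixes a vertex $U\otimes v$, since colors are preserved. So it preserves the subset $U\otimes v$ of $\X$, which has diameter at most $\delta$. If the action on $\X$ is free, then this stabilizer is trivial by the choice of $\delta$.
\end{proof}

\section{$\ell^p$-contracting models}\label{s:lp}

To prove Theorem~\ref{th:lp}, we keep the cover $\U$, built from any $\lambda\in(\rho,1)$, and change the partition of unity.

For a word $u$, let $W(u)\subset\J$ be the image of $\til\cdot\nuke^2\otimes u$. By Proposition~\ref{pr:metric}(2), if $u\in\alb^k$, then $W(u)$ contains the ball of radius $\lambda^{k+n_0}$ around any point represented by a sequence ending in $u$. We also have $W(xu)\subset W(u)$ and $\si(W(ux))\subset W(u)$ for $x\in\alb$. Call a function $\omega:\J\arr[0,1]$ \emph{good} if
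\[
\sum_{u\in\alb^k}\osc(\omega,W(u))^p=O(\vartheta^{pk}),
\]
where $\osc$ denotes the oscillation. If $\omega$ is good, then so is $\omega\circ\si$. Similar classes of functions are studied in~\cite{confdim}.

\begin{lemma}\label{l:good}
Under the hypothesis of Theorem~\ref{th:lp}, for any disjoint closed sets $E,E'\subset\J$ there is a good function equal to $1$ on $E$ and to $0$ on $E'$.
\end{lemma}

\begin{proof}
Let $Y$, with branches $\Phi_v$, be the given model of $\bim^{\otimes n}$. It is contracting; let $\pi:\X\arr Y$ be as in Theorem~\ref{th:limit}. For large $j$, the images of $E$ and $E'$ in $(Y\otimes\bim^{\otimes jn})/G$ are disjoint compact sets. Separate them by a function which is Lipschitz for the quotient metric, and let $\omega$ be its pull-back to $\J$. For $u\in\alb^{kn}$ and $v\in\alb^{jn}$, the oscillation of $\omega$ on $W(uv)$ is at most a constant times $\diam\Phi_u(\pi(\til)\cdot\nuke^2)$. Since $W(xu)\subset W(u)$, it is enough to show that these diameters, as a function of $u\in\alb^{kn}$, have $\ell^p$-norm $O(\vartheta^{kn})$.

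Fix $o\in Y$, and let $\beta(u)$ be the supremum of $d_Y(\Phi_u(y),\Phi_u(o))$ over $y\in\pi(\til)$. Every such $y$ is a limit of points $\Phi_{v_t\ldots v_1}(o)$ with $v_i\in\alb^n$. Hence
\[
\beta(u)\le\sum_{t\ge0}\ \sum_{v\in\alb^n}\ \max_{w\in\alb^{tn}}d_Y\bigl(\Phi_{wu}(\Phi_v(o)),\Phi_{wu}(o)\bigr).
\]
Iterating the inequality $Q_p(\Phi)\le\vartheta^n$, we see that the term with given $t$ and $v$ has $\ell^p$-norm at most $\vartheta^{(t+k)n}d_Y(\Phi_v(o),o)$. As $\vartheta<1$, the norm of $\beta$ is $O(\vartheta^{kn})$. Finally, for $g\in\nuke^2$ and $y\in\pi(\til)$,
\[
d_Y(\Phi_u(y\cdot g),\Phi_u(o))\le\beta(g(u))+d_Y(\Phi_u(o\cdot g),\Phi_u(o)),
\]
and both terms have $\ell^p$-norm $O(\vartheta^{kn})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}]
\emph{The partition of unity.} Let $H_i\subset\J$ be the image of the set of points $\xi$ for which $B(\xi,r_0)$ lies in a member of $\A_i$. Choose a good function $\omega_i$ equal to $1$ on $H_i$ and to $0$ outside the open $r_0/2$-neighborhood of $H_i$. For a block $A$ of color $i$ and level $k$, let $\omega_A$ be equal to $\omega_i\circ\si^k$ on $A$ and to $0$ elsewhere. Then
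\begin{equation}\label{eq:core}
\omega_A(\xi)>0\quad\Longrightarrow\quad B(\xi,r_k/2)\subset A.
\end{equation}

Let $\F_0$ be the family of the blocks $A'\otimes v$, taken with their colors and levels, where $A'$ is a block of level $0$ containing a ball $B(\xi',r_0)$, and $v\in\bim^{\otimes k}$ with $k=k(\xi'\otimes v)$. These blocks are regular, and at every point one of the functions $\omega_A$, $A\in\F_0$, equals $1$. For $U\in\U$ redefine
\[
\omega_U=\max\{\omega_A:A\in\F_0,\ A\subset U\},\qquad\varphi=\omega/\|\omega\|_1,
\]
where $\omega=(\omega_U)_{U\in\U}$ and the maximum of the empty family is $0$. We have $\|\omega\|_1\ge1$.

For $V=U\otimes x$, let $\sigma_V$ be the simplex spanned by the members of $\U$ containing $V$. If $\varphi(V)\subset\sigma_V$, choose $y(V)\in\varphi(V)$. Otherwise choose any $y(V)\in\sigma_V$. The stabilizer of $V$ fixes $\sigma_V$ pointwise, so the choice can be made equivariant. Put $I_x(U)=y(U\otimes x)$ and extend affinely. Then~\eqref{eq:equiv} and~\eqref{eq:carrier} hold, and hence so does $(*)$.

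\emph{One step.} Put $c'=\lceil1+\log_{1/\lambda}1.4\rceil$ and $R=2K/\lambda$. Choose an integer $c\ge c'$ with $4R\lambda^{c-c'}<1$ and $Rr_0\lambda^c<\lambda^{n_0}$. We take $h$ so small that $k(\xi)\ge c$ for all $\xi$. For a word $u$ of length at least $c$, put
\[
\wt(u)=(d+1)\max_{0\le i\le d}\ \max_{0\le t\le2c}\osc(\omega_i\circ\si^t,W(u)),
\]
and put $\wt(u)=1$ for shorter words. There is $M_1\ge1$, independent of $C$, such that
\begin{equation}\label{eq:wt}
\sum_{u\in\alb^k}\wt(u)^p\le M_1\vartheta^{pk}\qquad\text{for all }k.
\end{equation}

Let $\zeta=\xi\otimes x$ be represented by $\ldots y_2y_1\cdot g$. Put $k=k(\zeta)$ and $k'=k(\xi)+1$. Then $k'\ge k$, with equality if $\tau(\zeta)=1$. We claim that
\begin{equation}\label{eq:lpstep}
\Lip(I_x|\sigma(\xi))\le\wt(u),\qquad\text{where }u=y_{k'-c}\ldots y_{k-c+1}\in\alb^{k'-k}.
\end{equation}
This is trivial if $k'-k<c$, so suppose that $k'-k\ge c$.

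Let $Z$ be the union of the sets $U\otimes x$ over $U\ni\xi$. By Lemma~\ref{l:cover}(4), it lies within distance $\min(Rr_{k'},Kh)$ of $\zeta$. Since $r$ varies slowly, a block $A\in\F_0$ meeting $Z$ has a level $j$ with $|j-k|\le c'$. By~\eqref{eq:core} and the choice of $c$, either $\omega_A$ vanishes on $Z$, or $Z\subset A$ and $\omega_A=\omega_i\circ\si^j$ on $Z$. It follows that at most $d+1$ functions $\omega_U$ are non-zero on $Z$, and that the corresponding sets $U$ contain $Z$. In particular, the vertices of $\sigma(\xi)$ are mapped into $\varphi(Z)$.

The set $\si^{k-c}(Z)$ lies within distance $Rr_0\lambda^{k'-k+c}<\lambda^{k'-k+n_0}$ of $\si^{k-c}(\zeta)$, so it is contained in $W(u)$. Since $0\le j-(k-c)\le2c$, each $\omega_U$ has oscillation at most $\wt(u)/(d+1)$ on $Z$. Hence $\diam\varphi(Z)\le2\wt(u)$, which proves~\eqref{eq:lpstep}.

\emph{Many steps.} Let $\xi\in\til$ be represented by $\ldots x_{-1}x_0$. Let $v=x_1\ldots x_m\in\alb^m$ and $\xi_j=\xi\otimes x_1\ldots x_j$. Put $e_j=j+c-k(\xi_j)$. The word appearing in~\eqref{eq:lpstep} at the $j$th step is
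\[
u_j=x_{e_{j-1}+1}\ldots x_{e_j}.
\]
So the words $u_1,\ldots,u_m$ are consecutive segments of $\ldots x_{m-1}x_m$. The numbers $e_0$ and $e_m-m$ lie in an interval $[-M_2,0]$ independent of $m$ and $\xi$. Hence $v$ is determined by the list of non-empty words $u_j$ and by at most $M_2$ further letters.

As in Subsection~\ref{ss:contraction}, either $I_v$ is constant on $\sigma(\xi)$, or at most $t=bm/C+M$ of the words $u_j$ are non-empty. Summing first over the words and then over their lengths, we get from~\eqref{eq:wt} and~\eqref{eq:lpstep}
\[
\sum_{v\in\alb^m}\Lip(I_v|\sigma(\xi))^p\le M_3\,\vartheta^{pm}M_1^t\sum_{i\le t}\binom{m+M_2}{i},
\]
with $M_3$ independent of $m$ and $\xi$. The exponential growth rate in $m$ of the right-hand side tends to $\vartheta^p$ as $C\to\infty$. Choose $C$ so that it is less than $\mu^p$. By equivariance, there is then $m$ such that $\sum_{v\in\alb^m}|I_v(\bt)|^p\le\mu^{pm}|\bt|^p$ for all vectors $\bt$ parallel to a simplex. The formula
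\[
\|\bt\|_*^p=\sum_{k=0}^{m-1}\mu^{-pk}\sum_{v\in\alb^k}|I_v(\bt)|^p
\]
defines $G$-invariant norms on the simplices, which agree on faces and satisfy
\[
\sum_{x\in\alb}\|I_x(\bt)\|_*^p\le\mu^p\|\bt\|_*^p.
\]
Apply Lemma~\ref{l:connect} with $\eta=\mu|\alb|^{-1/p}$. Integrating along paths and using Minkowski's inequality, we obtain $Q_p(I)\le\mu$ for the length metric.
\end{proof}

\section{Examples and applications}

\subsection{The value $\mu=\rho$}\label{ss:jordan}
Let $G=\Z^2$, with the virtual endomorphism $A^{-1}:A\Z^2\arr\Z^2$, where $A=\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$. For $v\in\alb^n$, the section $g|_v$ differs from $A^{-n}g$ by a uniformly bounded vector. So $\rho=1/2$. A model with $\frac12$-Lipschitz branches would give $\|A^{-n}\|=O(2^{-n})$, by Proposition~\ref{pr:lower}. But $A^{-n}$ has an entry equal to $-n2^{-n-1}$. Thus the range of $\mu$ in Theorem~\ref{th:main} cannot be enlarged.

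\subsection{Topological automata}
The iterated monodromy group of a contracting topological automaton with a compact, path connected, semi-locally simply connected base is finitely generated and contracting, and its limit space is the Julia set $\lim_\iota\M_n$; see~\cite[Theorem~5.10]{models}. Theorems~\ref{th:main} and~\ref{th:limit} give the following.

\begin{corollary}
Every such automaton is combinatorially equivalent to a contracting automaton whose base is a finite piecewise Euclidean complex of finite groups, of dimension at most $\max(\dim\lim_\iota\M_n,1)$, and whose map $\iota$ is simplicial into a subdivision of the base.
\end{corollary}

The map $\iota$ may collapse simplices. So the corollary does not produce finite subdivision rules in the sense of~\cite{CFP}, where $\iota$ is a homeomorphism.

\subsection{Rational functions}
Let $f$ be a post-critically finite rational function of degree at least two whose Julia set is not the whole sphere. The Julia set is one-dimensional, and it is the limit space of the iterated monodromy group of $f$; see~\cite[Chapter~6]{book}. By Theorem~\ref{th:main}, the function $f$ itself is combinatorially equivalent to a contracting automaton on a finite graph of finite groups. In~\cite[Proposition~7.1]{models}, a graph model is obtained for some iterate of $f$. The graph there is a retract of the Thurston orbifold, which we do not assert for ours.

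\subsection{Conformal dimension}
For graph models, the relation between Ahlfors regular conformal dimension and asymptotic energies is due to Pilgrim and Thurston~\cite{PT}. We use the following two statements from its generalization~\cite[Theorem~1.1]{polytopal}, translated into the language of group actions. If a piecewise Euclidean model has $Q_p<1$, then the conformal dimension of $\J$ is at most $p$. For a contracting piecewise Euclidean model, the conformal dimension is the infimum of the numbers $p$ such that
\[
\lim_{n\to\infty}\sqrt[n]{\mathcal{DQ}_p(n)}<1,
\]
where $\mathcal{DQ}_p(n)$ is the infimum of $Q_p$ over the maps equivariantly homotopic to the $n$th iterate of $I$.

\begin{corollary}\label{cor:conf}
Let $d=\dim\J\ge1$. The Ahlfors regular conformal dimension of $\J$ is the infimum of the numbers $p\ge1$ for which $\bim$ has a model with $Q_p<1$ on a $d$-dimensional simplicial complex with normed simplices, whose branches map simplices affinely into simplices.
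\end{corollary}

\begin{proof}
Apply the second statement to the model from Theorem~\ref{th:main}. If the limit is less than $1$, then some power of $\bim$ has a model with $Q_p<1$, and Theorem~\ref{th:lp} gives the required model of $\bim$. Its dimension is exactly $d$, by Proposition~\ref{pr:lower}.

Conversely, suppose that such a model exists. Its metric is bi-Lipschitz equivalent to the standard piecewise Euclidean one, and its $n$th iterate has $Q_p\le Q_p(I)^n$. So a sufficiently high iterate has $Q_p<1$ for the Euclidean metric. Passing to an iterate does not change the limit space or its visual metrics, so the first statement applies.
\end{proof}

\end{document}
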